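# The Shape of the Betti Table under Semi-Ample Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a smooth projective variety be embedded by $P\otimes A^d$, where $A$ is semi-ample and $d\gg0$. Under a cohomological hypothesis on $P$, we show that every row of the Betti table is, up to a vanishing proportion of its entries, the union of an initial segment and a final segment. Unless the row is almost full, the two segments are controlled by two rows of the Betti table of the fibre of the Iitaka fibration. Rows can have a gap of positive density, and every rational number in $(0,1)$ is the limiting density of a row.

---

Let $X$ be a smooth projective variety of dimension $n$, embedded in $\mathbb P^{r_d}$ by $L_d=P\otimes A^d$. Row $q$ of its Betti table consists of the groups $K_{p,q}(X;L_d)$. Its density is
$$\rho_q(d)=\frac{\#\{p : K_{p,q}(X;L_d)\ne0\}}{r_d}.$$
For $A$ ample, Ein and Lazarsfeld proved that $\rho_q(d)\to1$ when $1\le q\le n$ [EL]. Park found the order of magnitude of the number of missing entries [P1, P2].

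Bruce began the study of the case where $A$ is only semi-ample [B1]. She proved a non-vanishing theorem for $\mathbb P^{n_1}\times\mathbb P^{n_2}$. Using a result of Lemmens, she also observed that $\rho_2\to1-2/(d_2+1)$ for $\mathcal O(d_1,d_2)$ on $\mathbb P^1\times\mathbb P^1$ as $d_1\to\infty$. So the answer depends on more than the dimension of $X$ and the Iitaka dimension of $A$. Hirzebruch surfaces are studied in [B2].

**Question 1.1.** What determines the asymptotic shape of the Betti table when $A$ is semi-ample?

We show that the missing ingredient is the Betti table of a fibre. Let $\kappa\ge1$ be the Iitaka dimension of $A$. After splitting $d$ into residue classes, we may assume $A=f^*H$, where $f:X\to Y$ has connected fibres, $Y$ is normal of dimension $\kappa$, and $H$ is very ample. Throughout we assume
$$R^if_*P^j=0\qquad\text{for all } i,j\ge1. \tag{$*$}$$
This holds if $A$ is ample, if $P\otimes\omega_X^{-1}$ is $f$-ample, or if $X$ is toric or a flag variety.

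Let $F$ be the generic fibre of $f$ and put $h=h^0(F,P)$. If row $j\ge1$ of the Betti table of $(F,P)$ is non-zero, let $a_j$ and $b_j$ be the least and greatest values of $p+j$ with $K_{p,j}(F;P)\ne0$. By $(*)$ we have $b_j\le h$.

Row 1 needs a convention. Consider the condition
$$R^if_*\mathcal O_X=0\ \text{ for } i>0,\qquad H^\kappa(Y,\mathcal O_Y)=0. \tag{$**$}$$
If $(**)$ fails, we count row 1 of $F$ as non-zero, with $(a_1,b_1)=(1,h)$.

**Theorem A.** *Fix $q\ge1$ and put $j=q-\kappa$. There is a constant $C$ such that one of the following holds for all $d\gg0$.*

**(I)** *$K_{p,q}(X;L_d)\neq0$ whenever $Cd^{\kappa-1}\le p\le r_d-Cd^{\kappa-1}$.*

**(II)** *We have $q>\kappa$, and $\{p:K_{p,q}(X;L_d)\ne0\}=I_d\cup J_d$, where:*

- *$I_d$ is empty if row $q$ of $F$ is zero. Otherwise*
$$I_d=[\,a_q-q,\ \alpha_d\,],\qquad \frac{a_q}h-\frac Cd\le\frac{\alpha_d}{r_d}\le\frac{b_q}h+\frac Cd .$$
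- *$J_d$ is empty if row $j$ of $F$ is zero. Otherwise*
$$J_d=[\,\beta_d,\ r_d+1-q-h+b_j\,],\qquad \frac{a_j}h-\frac Cd\le\frac{\beta_d}{r_d}\le\frac{b_j}h+\frac Cd .$$
*When $b_j=h$, this description of $J_d$ is asserted only for $p\le r_d-h-q$.*

*Case (I) holds if $q\le\kappa$, or if $F$ has a non-zero row strictly between $j$ and $q$. If neither condition is met and $(X,P)$ is Zariski-locally a product over $Y$, then (II) holds.*

Since $r_d$ grows like $d^\kappa$, case (I) gives $\rho_q\to1$. For ample $A$ this recovers the density statement of [EL]. For a general fibration, special fibres can also force case (I). Theorem 6.1 gives the criterion.

**Corollary B.**

1. *In case (II), suppose that each of rows $q$ and $j$ of $F$ is zero or satisfies $a=b$. Then*
$$\lim_{d\to\infty}\rho_q(d)=\min\Big\{1,\ \frac{a_q}h+\frac{h-a_j}h\Big\},$$
*where the term of a zero row is omitted.*
2. *Suppose $f$ is smooth, $H^\kappa(Y,\mathcal O_Y)=0$, and the anticanonical bundle of each fibre is the restriction of $P^{\nu}$, with $1\le\nu\le\dim F$. Then $\lim\rho_{n+1-\nu}(d)=\nu/h$.*

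**Example 1.2.** Let $X=F\times\mathbb P^\kappa$ and $L_d=\mathcal O(1,d)$, where $F\subset\mathbb P^{h-1}$ is a smooth hypersurface of degree $m$ with $\kappa+2\le m<h$. The only non-zero rows of $F$ are $0$ and $m-1$. Hence $\rho_{m-1}\to m/h$. So every rational number in $(0,1)$ is a limiting density, in every Iitaka dimension.

**Example 1.3.** Now let $F$ be a smooth complete intersection of $c\ge\kappa+2$ quadrics and one hypersurface of degree $c+\kappa+1$, with $h>3c+\kappa+1$. Take $q=c+\kappa$. Row $c$ of $F$ lies in degree $2c$, row $q$ lies in degree $q+1$, and the rows between them vanish. So row $q$ of $X$ is non-zero at both ends, but asymptotically vanishes for
$$\frac{c+\kappa+1}{h}<\frac p{r_d}<\frac{2c}h.$$
For three quadrics and a quintic in $\mathbb P^{11}$, with $\kappa=1$, the fourth row has the gap $(5/12,\,1/2)$.

The outer endpoints in (II) are exact. For Bruce's varieties this gives the following.

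**Corollary C.** *Embed $\mathbb P^1\times\mathbb P^N$ in $\mathbb P^r$ by $\mathcal O(d_1,d_2)$, with $d_2>N$ fixed. Let $a_j,b_j,h$ refer to $(\mathbb P^N,\mathcal O(d_2))$. For $2\le q\le N$ and $d_1\gg0$,*
$$K_{p,q}\ne0\iff a_q-q\le p\le r+1-q-h+b_{q-1}.$$
*In particular, on $\mathbb P^1\times\mathbb P^2$ we have $K_{p,2}\ne0$ exactly when $3d_2-2\le p\le r-d_2-1$.*

The proof studies the Leray spectral sequence of $f$ for exterior powers of the kernel bundle. Its middle columns give case (I), through a residue pairing. Its two outer columns give the two segments.

Several ingredients have precedents.

- Pairing classes supported on two subvarieties is in the spirit of the constructions in [EL, EEL, P2].
- For $Y=\mathbb P^1$, the two segments reflect the two linear strands of the Eagon–Northcott type complexes used by Schreyer [S].
- Bounding slopes through Green's vanishing theorem follows work on the stability of syzygy bundles [C, R].

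Two questions remain open here. We do not find the exact endpoints in case (I), a problem that contains the conjecture of [EL] on Veronese rings. Also, when a row of $F$ has several entries, we bound $\alpha_d/r_d$ and $\beta_d/r_d$ but do not prove that they converge.

Section 2 sets up the kernel bundles, and §3 proves a slope estimate on $Y$. Section 4 studies classes that survive on the generic fibre, and §5 constructs classes by residues. Section 6 combines these results, and §7 proves the main theorems.

## Notation

We work over an algebraically closed field $\mathbb K$ of characteristic zero. Fix a finite linear projection $Y\to\mathbb P=\mathbb P^\kappa$, and let $g:X\to\mathbb P$ be the composite with $f$. A *form* is a homogeneous element of the coordinate ring $S$ of $\mathbb P$. For a form $z$, we write $X_z$ and $Y_z$ for the loci where $z\neq0$. Twists $\mathcal F(t)$ are by $\mathcal O_{\mathbb P}(t)$ or its pullbacks. The generic point of $Y$ is $\eta$, and $\delta=H^\kappa$. Constants never depend on $d$.

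## 2. Background and Set Up

Put $V_d=H^0(X,L_d)$ and $\mathcal E=f_*P$, a torsion-free sheaf of rank $h$. Then
$$r_d=\frac{h\delta}{\kappa!}d^\kappa+O(d^{\kappa-1}).$$
After shifting $d$, we may assume that $L_d$ is very ample and $V_d=S_dV_0$ for all $d\ge0$. Define
$$M_d=\ker(V_d\otimes\mathcal O_X\to L_d),\qquad \mathcal M_d=\ker(V_d\otimes\mathcal O_Y\to\mathcal E(d)),$$
and let $M_F$ be the kernel bundle of $(F,P)$. There are exact sequences
$$0\to\textstyle\bigwedge^kM_d\to\bigwedge^kV_d\otimes\mathcal O_X\to\bigwedge^{k-1}M_d\otimes L_d\to0. \tag{2.1}$$

By $(*)$, any fixed positive power of $L_d$ has no higher cohomology when $d\gg0$. The standard chase through (2.1), as in [EL, §3], then gives, for fixed $q\ge2$ and $d\gg0$,
$$K_{p,q}(X;L_d)=H^{q-1}\big(X,\textstyle\bigwedge^{p+q-1}M_d\otimes L_d\big). \tag{2.2}$$
If moreover $H^{q-1}(\mathcal O_X)=H^q(\mathcal O_X)=0$, then
$$K_{p,q}(X;L_d)=H^q\big(X,\textstyle\bigwedge^{p+q}M_d\big). \tag{2.3}$$
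Both formulas also hold for $(F,P)$. For $(F,P)$, formula (2.3) holds with $q=1$ as well, provided $H^1(\mathcal O_F)=0$.

For a line bundle $B$, put $B'=\omega_X\otimes P\otimes B^{-1}$. Serre duality gives
$$H^i\big(X,\textstyle\bigwedge^kM_d\otimes B\big)^*=H^{n-i}\big(X,\bigwedge^{r_d-k}M_d\otimes B'(d)\big), \tag{2.4}$$
$$H^{i}\big(F,\textstyle\bigwedge^mM_F\otimes B\big)^*=H^{n-\kappa-i}\big(F,\bigwedge^{h-1-m}M_F\otimes B'\big). \tag{2.5}$$

Locally over $Y$, the bundle $M_d$ depends on $d$ only through a trivial summand.

**Lemma 2.1.** *Let $0\ne z\in S_1$ and $0\le e\le d$. Let $\iota:V_e\to V_d$ be multiplication by $z^{d-e}$, and put $Q=V_d/\iota V_e$. On $Y_z$ there is a submodule $G\subset\mathcal M_d$ mapping isomorphically onto $Q\otimes\mathcal O$, such that*
$$M_d|_{X_z}=\iota M_e\oplus f^*G.$$
*In particular, taking $e=0$, on $Y_z$ we have*
$$R^if_*\big(\textstyle\bigwedge^kM_d\otimes B\big)\cong\bigoplus_m R^if_*\big(\bigwedge^mM_0\otimes B\big)\otimes\bigwedge^{k-m}G. \tag{2.6}$$

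*Proof.* The set $Y_z$ is affine, and $\iota V_e$ generates $\mathcal E(d)$ on it. So there is a retraction $V_d\otimes\mathcal O\to\iota V_e\otimes\mathcal O$ commuting with evaluation. Take $G$ to be its kernel. ∎

## 3. A Slope Estimate on the Base

Let $E_e$ be the kernel of $H^0(\mathcal O_Y(e))\otimes\mathcal O_Y\to\mathcal O_Y(e)$.

**Lemma 3.1.** *There are numbers $\gamma_e=\frac{\delta}{\kappa!}e^{\kappa-1}(1+O(1/e))$ with the following property. If $H^0\big(Y,\bigwedge^s(E_e^{\oplus h})(t)\big)\ne0$, then $s\le\gamma_e\,t$.*

*Proof.* Degrees are taken with respect to $H$. A torsion-free sheaf $\mathcal D$ of rank one and degree at most $\delta l$, with $l\in\mathbb N$, satisfies
$$h^0(\mathcal D)\le\delta\binom{l+\kappa}{\kappa}. \tag{3.1}$$
For $\kappa=1$ this follows from $h^0(\mathcal D)\le\delta l+1$. In general, restrict $\mathcal D,\mathcal D(-1),\dots,\mathcal D(-l)$ to a general hyperplane section and use induction.

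Let $\mathcal S\subset E_e$ have rank $s'\ge1$. Put $\mathcal D=(\det\mathcal S)^\vee$ and write $\deg\mathcal D=\delta x$. Then $\bigwedge^{s'}E_e\otimes\mathcal D$ has a non-zero section. View it as a section $\psi(y_1,\dots,y_{s'};y)$ on $Y^{s'+1}$ that vanishes whenever $y=y_i$. For general $y_1,\dots,y_{s'}$ we obtain a non-zero section of $\mathcal D$ vanishing at these points. Hence $h^0(\mathcal D)>s'$. (This is the argument of Green's vanishing theorem [G1, 3.a.1].) In particular $x\ge1/\delta$.

If $\kappa=1$, this gives $s'\le\delta x$. Suppose $\kappa\geq2$. For $x\le e$, (3.1) gives
$$\frac{s'}x\le\frac{\delta(x+\kappa+1)^\kappa}{\kappa!\,x}\le\frac{\delta e^{\kappa-1}}{\kappa!}+O(e^{\kappa-2}).$$
For $x\ge e$ the same bound follows from $s'\le h^0(\mathcal O_Y(e))$. Thus $\mu_{\max}(E_e)\le-\delta/\gamma_e$, with $\gamma_e$ as stated.

In characteristic zero, $\mu_{\max}\big(\bigwedge^s(E_e^{\oplus h})\big)\le s\,\mu_{\max}(E_e)$. This follows from the restriction theorem for normal varieties [F] and the tensor product theorem on curves. Applying it to the subsheaf $\mathcal O_Y(-t)$ gives $-\delta t\le-\delta s/\gamma_e$. ∎

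## 4. Classes that Survive on the Generic Fibre

Fix a line bundle $B$, an integer $i$, and $\tau\in\{0,1\}$. Let $\Sigma_d(B,\tau,i)$ be the set of $k$ for which some class in $H^i\big(X,\bigwedge^kM_d\otimes B(\tau d)\big)$ has non-zero restriction to $F$. Put
$$N_m=H^i\big(F,\textstyle\bigwedge^mM_F\otimes B\big).$$

The sequence
$$0\to\mathcal M_{d,\eta}\otimes\mathcal O_F\to M_d|_F\to M_F(d)\to0$$
splits. So $H^i(F,\bigwedge^kM_d\otimes B)$ has a canonical increasing filtration whose $m$-th quotient is
$$N_m\otimes\textstyle\bigwedge^{k-m}\mathcal M_{d,\eta}\otimes\mathcal O_Y(md)_\eta. \tag{4.1}$$
In particular $\Sigma_d(B,\tau,i)$ is empty if all $N_m$ vanish.

**Proposition 4.1.** *Suppose some $N_m\neq0$, and let $a$ and $b$ be the least and greatest such $m$. There is a constant $C$ such that, for $d\gg0$, the set $\Sigma_d=\Sigma_d(B,\tau,i)$ has the following properties.*

1. *$\Sigma_d\subset\big[a,\ \frac{b+\tau}hr_d+Cd^{\kappa-1}\big]$.*
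2. *If $k\in\Sigma_d$ and $k>b$, then $k-1\in\Sigma_d$.*
3. *Suppose $a+\tau\ge1$, and $H^{i-s}(F,\bigwedge^mM_F\otimes B)=0$ for all $m$ and all $0<s<\kappa$. Then $\Sigma_d\supset\big[a,\ \frac{a+\tau}hr_d-Cd^{\kappa-1}\big]$.*

*Proof.* Write $\mathcal H_{d,k}=R^if_*(\bigwedge^kM_d\otimes B)$.

(1) Fix a basis of each $N_m$. A local section of $\mathcal H_{d,k}$ whose generic germ lies in step $m$ of the filtration has an image in (4.1). The coordinates of this image are rational sections of $\bigwedge^{k-m}V_d\otimes\mathcal O_Y(md)$. We claim that one non-zero $\gamma\in H^0(\mathcal O_Y(c))$ clears their poles, for all $d$, $k$ and $m$.

For $d=0$ this holds because only finitely many coherent sheaves are involved. For general $d$, work on $Y_z$. By Lemma 2.1 the section has the form $\sum_J\iota(y_J)\wedge g_J$, where the $g_J$ are a basis of $\bigwedge G$. Since $G\subset\mathcal M_d$, the section lies in step $m$ exactly when every $y_J$ does. Its image in (4.1) is then $z^{md}\sum_J\iota(\bar y_J)\wedge g_J$, where $\bar y_J$ is the image of $y_J$. This proves the claim.

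Let $k\in\Sigma_d$. The leading term of a class that is non-zero on $F$ gives, for some $a\le m\le b$, a non-zero global section of
$$\textstyle\bigwedge^{k-m}V_d\otimes\mathcal O_Y\big((m+\tau)d+c\big)$$
that lies generically in $\bigwedge^{k-m}\mathcal M_d$. Choose an embedding $\mathcal E\subset\mathcal O_Y(c')^{\oplus h}$. It embeds $\mathcal M_d$ in $E_{d+c'}^{\oplus h}$, which is a subbundle of a trivial bundle. So our section is a global section of $\bigwedge^{k-m}(E_{d+c'}^{\oplus h})\big((m+\tau)d+c\big)$. Lemma 3.1 gives
$$0\le k-m\le\gamma_{d+c'}\big((m+\tau)d+c\big)=\frac{m+\tau}hr_d+O(d^{\kappa-1}).$$

(2) Since $k>b$, every non-zero term (4.1) has $k-m\ge1$. So a non-zero class on $F$ has non-zero contraction with some functional on $V_d\otimes\mathbb K(Y)$. Such functionals are spanned by $V_d^*$, and contraction by $V_d^*$ is defined on all of $X$.

(3) For $k=a$, only $m=a$ occurs in (4.1). The local computation in (1) shows that
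$$\mathcal H_{d,a}/\text{torsion}\cong(\mathcal H_{0,a}/\text{torsion})(ad).$$
So the left side has a non-zero section after twisting by $c-ad$, for some constant $c$.

By (2.6), there is one non-zero form $w$ that kills the torsion of $R^lf_*(\bigwedge^aM_d\otimes B)$ for all $l$ and $d$. Multiplying by $w$ lifts our section to a twist of $\mathcal H_{d,a}$. In the Leray spectral sequence, the differential $d_s$ sends it to a subquotient of $H^s(Y,R^{i-s+1}f_*)$, for $2\le s\le\kappa$. By hypothesis these direct images are torsion sheaves, so $w$ kills them. After multiplying by $w^{\kappa-1}$, we therefore obtain a class
$$x\in H^i\big(X,\textstyle\bigwedge^aM_d\otimes B(c_1-ad)\big)$$
that is non-zero on $F$. Here $c_1\geq1$ is a constant.

Put $t=a+\tau$ and $e=d-c_1$. Then $1\le t\le h$, because $M_F$ has rank $h-1$. Choose $v_1,\dots,v_t\in V_0$ that are independent in $\mathcal E_\eta$. Multiplication by $z^{c_1}v_1,\dots,z^{c_1}v_t$ embeds $E_e^{\oplus t}$ in $\mathcal M_d$.

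The determinant of $E_e^{\oplus t}$ is $\mathcal O_Y(-te)$. By contraction, $\bigwedge^s(E_e^{\oplus t})(te)$ therefore has a non-zero section $\sigma$ whenever
$$0\le s\le t\operatorname{rank}E_e=\frac thr_d+O(d^{\kappa-1}).$$
The class $x\wedge\sigma$ has non-zero image in (4.1) for $m=a$. Its twist is $\tau d-(t-1)c_1$. Multiplying by $z^{(t-1)c_1}$ shows that $a+s\in\Sigma_d$. ∎

## 5. Non-Vanishing via Residues

For a sequence $u=(u_1,\dots,u_s)$ of non-zero forms, let
$$\operatorname{Kos}(u)=\bigotimes_l\big[\mathcal O\xrightarrow{u_l}\mathcal O(\deg u_l)\big],$$
placed in degrees $0,\dots,s$. For a vector bundle $\mathcal F$ on $X$, put $H^i(u;\mathcal F)=\mathbb H^i(X,\operatorname{Kos}(u)\otimes\mathcal F)$. There are maps $H^i(u;\mathcal F)\to H^i(X,\mathcal F)$, compatible with the products
$$H^i(u;\mathcal F)\otimes H^{i'}(u';\mathcal F')\to H^{i+i'}(u,u';\mathcal F\otimes\mathcal F').$$

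Suppose $T=V(u,u')\subset\mathbb P$ is finite. Fix $z\in S_1$ vanishing nowhere on $T$. The groups $H^\bullet(u,u';-)$ can be computed on $X_z$ and are $\mathcal O_T$-modules. We use $z$ to trivialize all twists in them. Let $\operatorname{tr}$ denote the map $H^n(u,u';\omega_X)\to H^n(X,\omega_X)=\mathbb K$.

**Definition 5.1.** A *residue pair* for $(B,i)$ consists of non-empty sequences $u,u'$ with $T$ finite, and classes
$$x\in H^i\big(u;\textstyle\bigwedge^mM_e\otimes B\big),\qquad x'\in H^{n-i}\big(u';\bigwedge^{r_e-m}M_e\otimes B'(t)\big),$$
for some $e,m,t$, such that $\operatorname{tr}(\varphi\cdot x\wedge x')\ne0$ for some $\varphi\in\mathcal O_T$.

A single residue pair produces classes for all large $d$.

**Lemma 5.2.** *If $(B,i)$ has a residue pair, then there is a constant $C$ such that $H^i(X,\bigwedge^kM_d\otimes B)\ne0$ for $d\gg0$ and $Cd^{\kappa-1}\le k\le r_d-Cd^{\kappa-1}$.*

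*Proof.* Take $\iota$ and $Q$ as in Lemma 2.1, and put $V=\bigoplus_dV_d$. Let $Q_1,Q_2\subset Q$ be the images of $(uV)_d$ and $(u'V)_d$. Each has codimension $O(d^{\kappa-1})$. The codimension $c$ of $Q_1+Q_2$ is bounded, because $T$ is finite.

Put $N=\dim(Q_1+Q_2)$, and take any $s$ with $N-\dim Q_2\le s\le\dim Q_1$. We can choose
$$v_1,\dots,v_s\in(uV)_d,\qquad v_{s+1},\dots,v_N\in(u'V)_d$$
mapping to a basis of $Q_1+Q_2$.

The complex $\operatorname{Kos}(u)$ is a module over its dual, the Koszul algebra $\Lambda(u)$. For $l\le s$, the image of $v_l$ in $\mathbb H^0(\Lambda(u)\otimes L_d)$ is zero. So $v_l$ lifts to $\tilde v_l\in\mathbb H^0(\Lambda(u)\otimes M_d)$. For $l>s$ we obtain $\tilde v_l$ in the same way, using $u'$.

For $v\in V_{d-1}$ and $\ell\in S_1$, the element $(\ell v)\otimes z-(zv)\otimes\ell$ is a section of $M_d(1)$. Since $V_d=S_{d-e}V_e$, the values of these sections span $Q$ at each point of $T$. So we can choose linear combinations $\mu_1,\dots,\mu_c$ of them such that
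$$\Delta=\det\nolimits_Q(v_1,\dots,v_N,\mu_1,\dots,\mu_c)$$
is a unit in $\mathcal O_T$.

For a form $\psi$ of degree $d-t-c$, define
$$y=\iota x\wedge\tilde v_1\wedge\dots\wedge\tilde v_s\ \in\ H^i\big(u;\textstyle\bigwedge^{m+s}M_d\otimes B\big),$$
$$y'=\psi\cdot\iota x'\wedge\tilde v_{s+1}\wedge\dots\wedge\tilde v_N\wedge\mu_1\wedge\dots\wedge\mu_c\ \in\ H^{n-i}\big(u';\textstyle\bigwedge^{r_d-m-s}M_d\otimes B'(d)\big).$$

On $X_z$ we have $M_d/\iota M_e=Q\otimes\mathcal O$, and $x\wedge x'$ takes values in the top exterior power of $M_e$. So $y\wedge y'$ depends only on the images of the remaining factors in $Q$. Up to a non-zero scalar,
$$y\wedge y'=\psi\,\Delta\cdot x\wedge x'.$$
For $d\gg0$ we can choose $\psi$ with $\psi\Delta=\varphi$ in $\mathcal O_T$. Then $\operatorname{tr}(y\wedge y')\ne0$. Hence $y$ has non-zero image in $H^i(X,\bigwedge^{m+s}M_d\otimes B)$. ∎

**Proposition 5.3.** *Assume $R^if_*B$ is torsion-free. Then $(B,i)$ has a residue pair if one of the following holds for some $m$.*

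**(a)** *For some $0<s<\kappa$, the support of $R^{i-s}f_*(\bigwedge^mM_0\otimes B)$ has dimension at least $s$.*

**(b)** *The sheaf $R^if_*(\bigwedge^mM_0\otimes B)$ has non-zero torsion.*

*Proof.* The hypotheses are unchanged if $f$ is replaced by $g$. For a vector bundle $\mathcal F$, put $\mathcal F'=\mathcal F^\vee\otimes\omega_X$. Grothendieck duality gives a perfect pairing
$$Rg_*\mathcal F\otimes^L Rg_*\mathcal F'\to\omega_{\mathbb P}[\kappa-n].$$
Let $\xi\in\mathbb P$ be a point whose closure has dimension $s$. By local duality, the pairing
$$(R^{i-s}g_*\mathcal F)_\xi\times H^{n-i}_\xi(Rg_*\mathcal F')\to H^{\kappa-s}_\xi(\omega_{\mathbb P}) \tag{5.1}$$
has no kernel on the left.

(a) Take $\mathcal F=\bigwedge^mM_0\otimes B$, and choose $\xi$ so that the left factor of (5.1) is non-zero. Local cohomology at $\xi$ is a direct limit of Koszul cohomology groups. Moreover, up to a unit, any germ comes from a global class after twisting. So we can find a regular sequence $u'$ of $\kappa-s$ forms vanishing at $\xi$, and classes
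$$\sigma\in H^{i-s}(X,\mathcal F(t_0)),\qquad x'\in H^{n-i}(u';\mathcal F'(t)),$$
whose product gives a non-zero element
$$\phi\in\mathbb H^{\kappa-s}\big(\mathbb P,\operatorname{Kos}(u')\otimes\omega_{\mathbb P}(t_0+t)\big)=H^0\big(\omega_Z(t_0+t)\big),\qquad Z=V(u').$$

Choose $s$ linear forms through a closed point of the support of $\phi$ that cut $Z$ in a finite set. Let $u$ consist of high powers of them. Then $\phi|_T\ne0$ by Krull's intersection theorem, and we may assume $D=\sum\deg u_l\ge t_0$.

Let $x\in H^i(u;\mathcal F)$ be the image of $z^{D-t_0}\sigma$ under the inclusion $\mathcal O(D)[-s]\to\operatorname{Kos}(u)$. Then $x\wedge x'$ maps to $\pm\phi|_T$ in $H^0(\omega_T)=\mathcal O_T^*$. This is non-zero, so we have a residue pair.

(b) Since $R^ig_*B$ is torsion-free, (2.1) shows that the torsion lies in the image of the connecting map $\partial$. So for $e\gg0$ there is a class
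$$\sigma\in H^{i-1}\big(X,\textstyle\bigwedge^{m-1}M_0\otimes B\otimes L_e\big)$$
such that $\partial\sigma$ defines a torsion section with non-zero germ at some closed point $\xi\in\mathbb P$.

Choose $z\in S_1$ with $z(\xi)\ne0$, let $\iota:M_0\to M_e$ be multiplication by $z^e$, and put
$$x=\partial(\iota\sigma)\in H^i\big(X,\textstyle\bigwedge^mM_e\otimes B\big).$$
Then $z^ex=\iota(\partial\sigma)$. By Lemma 2.1, the germ of $x$ is non-zero at $\xi$ and zero at the generic point. So some non-zero form $u$ kills $x$, and $x$ lifts to $H^i(u;\bigwedge^mM_e\otimes B)$.

Apply (5.1) with $s=0$ and $\mathcal F=\bigwedge^mM_e\otimes B$. It provides a class $x'\in H^{n-i}(u';\mathcal F')$ with $\operatorname{tr}(x\wedge x')\ne0$, where $u'$ consists of powers of linear forms defining $\xi$. ∎

## 6. The Key Dichotomy

**Theorem 6.1.** *Let $B$ be a line bundle with $R^if_*B$ torsion-free.*

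1. *If (a) or (b) of Proposition 5.3 holds, then there is a constant $C$ such that $H^i(X,\bigwedge^kM_d\otimes B)\ne0$ for $d\gg0$ and $Cd^{\kappa-1}\le k\le r_d-Cd^{\kappa-1}$.*
2. *Otherwise, $H^i(X,\bigwedge^kM_d\otimes B)\ne0$ if and only if*
$$k\in\Sigma_d(B,0,i)\qquad\text{or}\qquad r_d-k\in\Sigma_d(B',1,n-i).$$
*In this case the vanishing hypothesis of Proposition 4.1(3) holds for both sets.*

*Proof.* Part (1) follows from Lemma 5.2 and Proposition 5.3.

In (2), the "if" direction follows from (2.4). For the converse, put $\mathcal G=Rg_*(\bigwedge^kM_d\otimes B)$. By (2.6), the sheaf $\mathcal H^i(\mathcal G)$ is torsion-free. Also $H^s(\mathbb P,\mathcal H^{i-s}(\mathcal G))=0$ for $0<s<\kappa$, because the support has dimension less than $s$.

Let $0\ne x\in\mathbb H^i(\mathcal G)$. If $x$ is non-zero on $F$, then $k\in\Sigma_d(B,0,i)$. If not, $x$ maps to zero in $H^0(\mathcal H^i(\mathcal G))$. The Leray spectral sequence then shows that $x$ comes from $\mathbb H^i(\tau_{\le i-\kappa}\mathcal G)$.

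Choose a dual class $x':\mathcal G\to\omega_{\mathbb P}[\kappa-i]$ with $x'(x)\ne0$. Its restriction to $\tau_{\le i-\kappa}\mathcal G$ is non-zero. This restriction is the same as a homomorphism $\mathcal H^{i-\kappa}(\mathcal G)\to\omega_{\mathbb P}$, so it is non-zero at the generic point. Thus $x'$ is non-zero on $F$, and $r_d-k\in\Sigma_d(B',1,n-i)$.

Finally, since (a) fails, $H^{i-s}(F,\bigwedge^mM_F\otimes B)=0$ for all $m$ and $0<s<\kappa$. By (2.5), the same holds with $(B',n-i)$ in place of $(B,i)$. ∎

## 7. Proof of Main Theorems

*Proof of Theorem A.* For $q=1$, apply the Green–Lazarsfeld non-vanishing theorem [G1, Appendix] to $L_d=A\otimes L_{d-1}$. It gives $K_{p,1}\ne0$ for $1\le p\le r_{d-1}$, so (I) holds.

Let $q\ge2$. We choose $(B,i)$ in one of two ways.

*First choice.* Suppose $q>\kappa$ and $(**)$ holds. Then $H^{q-1}(\mathcal O_X)=H^q(\mathcal O_X)=0$. By (2.3) we may take
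$$B=\mathcal O_X,\qquad i=q,\qquad k=p+q.$$
Here $R^if_*B=0$.

*Second choice.* In all other cases, (2.2) and (2.4) show that $K_{p,q}$ is dual to $H^i(X,\bigwedge^kM_d\otimes B)$, with
$$B=\omega_X,\qquad i=n-q+1,\qquad k=r_d+1-p-q.$$
The sheaf $R^if_*\omega_X$ is torsion-free by Kollár's theorem [K, Theorem 2.1].

If (a) or (b) holds, then Theorem 6.1(1) gives (I). If $2\le q\le\kappa$, then (a) holds with $m=0$ and $s=\kappa+1-q$, since $H^{\dim F}(F,\omega_F)\ne0$. If $q>\kappa$, the groups $H^{i-s}(F,\bigwedge^mM_F\otimes B)$ with $0<s<\kappa$ are the entries of the rows of $F$ strictly between $j$ and $q$, or their duals. So (a) holds if one of these rows is non-zero.

Suppose $(X,P)$ is locally a product. Then the direct images in (a) and (b) are locally free. So (b) fails, and (a) fails when $q>\kappa$ and those rows vanish.

It remains to deduce (II) when (a) and (b) both fail. Then $q>\kappa$, and Theorem 6.1(2) describes row $q$ as a union of two sets, which we call $I_d$ and $J_d$. Formulas (2.2), (2.3) and (2.5) on $F$ identify the numbers $(a,b)$ of Proposition 4.1:

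| Choice | Set | Defining condition | $(a,b)$ |
|---|---|---|---|
| first | $I_d$ | $p+q\in\Sigma_d(\mathcal O_X,0,q)$ | $(a_q,\ b_q)$ |
| first | $J_d$ | $r_d-p-q\in\Sigma_d(\omega_X\otimes P,1,n-q)$ | $(h-1-b_j,\ h-1-a_j)$ |
| second | $I_d$ | $p+q-1\in\Sigma_d(P,1,q-1)$ | $(a_q-1,\ b_q-1)$ |
| second | $J_d$ | $r_d+1-p-q\in\Sigma_d(\omega_X,0,n-q+1)$ | $(h-b_j,\ h-a_j)$ |

Each set is empty when the corresponding row of $F$ is zero. In the last line with $j=1$, the groups on $F$ are dual to $H^0(F,\bigwedge^mM_F\otimes P)$. These are non-zero for all $0\le m\le h-1$, which explains the convention $(a_1,b_1)=(1,h)$.

Whenever $a+\tau\ge1$, Proposition 4.1 shows that $\Sigma_d$ is an interval. It begins at $a$, and up to $O(d^{\kappa-1})$ it ends between $\frac{a+\tau}hr_d$ and $\frac{b+\tau}hr_d$. This gives the stated descriptions of $I_d$ and $J_d$.

The condition $a+\tau\geq1$ fails only in the last line, when $b_j=h$. There, parts (1) and (2) of Proposition 4.1 give the description for $p\le r_d-h-q$. If $J_d$ has no element in that range, we take $\beta_d=r_d-h-q+1$. ∎

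*Proof of Corollary B.* Part (1) is immediate from (II).

For (2), Kodaira vanishing gives $(**)$. It also shows that the section ring of every fibre is Gorenstein of regularity $j=\dim F+1-\nu\geq1$. By Gorenstein duality, row $j$ has a single entry, at $p=h-1-\dim F$. So $a_j=b_j=h-\nu$.

By (2.3) on the fibres and base change, $R^lf_*\bigwedge^mM_0=0$ for all $l>j$. Hence (a) and (b) fail for $B=\mathcal O_X$ and $i=q=j+\kappa=n+1-\nu$. Thus (II) holds with $I_d$ empty, and part (1) gives the limit $\nu/h$. ∎

*Proof of Corollary C.* Here $\kappa=1$, the pair $(X,P)$ is a product, and $(**)$ holds. So we are in case (II), with $b_{q-1}<h$. Rows $q-1$ and $q$ of the Veronese fibre are non-zero by [EEL, Theorem 2.1]. Hence the two segments have the stated outer endpoints, and their lengths grow linearly in $d_1$.

By [B1, Theorem A], $K_{p,q}\ne0$ for $c\le p\le r-c$, where $c$ is independent of $d_1$. So there is no gap between the segments.

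For $N=2$ we have $a_2=3d_2$ and $b_1=\binom{d_2+1}2+1$ by [G2, OP]. Since $h=\binom{d_2+2}2$, the last assertion follows. ∎
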